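\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\bf Scalar Freeze-In to All Orders in Quantum Gravity during Inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
We prove that the mode function of a massless, minimally coupled scalar on de Sitter background freezes at every order of renormalized perturbative quantum gravity. At $\ell$ loops it approaches a constant, with corrections that begin at order $1/a^2$ and contain at most $3\ell$ powers of $\ln(a)$. The result holds for any Hadamard initial state and any finite parts of the counterterms. The equal-time correlators of the scalar, and its windowed power spectrum, also freeze to all orders, with errors of order $1/a^2$ times logarithms.

\section{Introduction}

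Inflation acts most strongly on fields which are massless but not conformally invariant, such as the graviton and the minimally coupled scalar. Their mode functions stop oscillating at first horizon crossing and freeze at nonzero values, which is why there are primordial spectra to observe. Because the number of frozen modes keeps increasing, loops of these fields typically grow like powers of $\ln(a)$, where $a$ is the scale factor. One must therefore ask whether gravitons allow the scalar to stay frozen.

Five lines of work bear on the question:
\begin{enumerate}
\item Kahya and Woodard computed the one loop scalar self-mass-squared \cite{KW1} and found that all secular contributions to the mode function cancel \cite{KW2}. They took this as evidence that the $\varphi\varphi$ correlator is safe as well.
\item Glavan, Miao, Prokopec and Woodard \cite{GMPW1} obtained the leading one loop correction to the approach to freeze-in,
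\begin{equation}
\Delta u(\eta,k)\longrightarrow\frac{\kappa^2H^2}{4\pi^2}\,\frac{k^2\ln(a)}{a^2H^2}\,u(0,k)\;,\qquad \kappa^2\equiv16\pi G\;. \label{GMPW}
\end{equation}
Their later work treats the gauge dependence of scalar exchange, still at one loop \cite{GMPW2}.
\item Weinberg showed that, in a wide class of theories and at fixed loop momenta, corrections grow no faster than powers of $\ln(a)$ \cite{SW}.
\item Conservation of the curvature perturbation has been argued to all orders from diagrams and symmetries \cite{SZ,ABG}. Power counting in a soft effective theory extends this to the tensor modes \cite{CG,GG}.
\item For scalar theories without gravitons there are all orders theorems. Correlators decay for massive fields \cite{MM}, and grow at most like powers of $\ln(a)$ in massless $\varphi^4$ theory \cite{SH}.
\end{enumerate}
The arguments of item 4 lead one to expect that the scalar freezes. However, we know of no estimate for its renormalized mode function or correlators beyond one graviton loop. In the gauge of items 1 and 2 the graviton propagator grows, vertices contain any number of undifferentiated gravitons, and noninvariant counterterms are required.

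Our result is that the $\ell$ loop mode function has the asymptotic expansion
\begin{equation}
\Phi_\ell(\eta,k)\sim\Phi_\ell^\infty(k)+\sum_{d=2}^\infty\frac{Q_{\ell,d}(\ln a;k)}{a^d}\;,\qquad \deg Q_{\ell,d}\le3\ell\;, \label{main}
\end{equation}
where the $Q_{\ell,d}$ are polynomials in $\ln(a)$. Thus no order produces secular growth, or even a $1/a$ term. The power $1/a^2$ is optimal because it occurs at tree order. We also prove the statement about the $\varphi\varphi$ correlator, to all orders and for any number of points.

The proof writes the renormalized evolution as the iteration of one time independent map. It uses causal perturbation theory \cite{EG,BF,HW}, and the device of confining the interaction to a time slab, which we adapt from Fredenhagen and Lindner \cite{FL}. It also uses the fact that de Sitter quasinormal modes are Taylor coefficients at future infinity \cite{HX}. That symmetry should force a time derivative to redshift is the idea behind \cite{ABG,CG}.

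Section 2 collects the Feynman rules. In section 3 we state and prove the two theorems. Section 4 discusses their extensions and limits.

\section{The Feynman Rules}

The Lagrangian and the graviton field are
\begin{equation}
\mathcal L=\Bigl[\frac{R-6H^2}{\kappa^2}-\frac12g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi\Bigr]\sqrt{-g}\;,\qquad g_{\mu\nu}=a^2(\eta_{\mu\nu}+\kappa h_{\mu\nu})\;,
\end{equation}
with $a=-1/(H\eta)$. We write $N\equiv\ln(a)$. The gauge fixing term is that of Tsamis and Woodard \cite{TW},
\begin{equation}
\mathcal L_{\rm GF}=-\frac{a^2}2\eta^{\mu\nu}F_\mu F_\nu\;,\qquad F_\mu=\eta^{\rho\sigma}\Bigl(h_{\mu\rho,\sigma}-\frac12h_{\rho\sigma,\mu}+2aHh_{\mu\rho}\delta^0_\sigma\Bigr)\;,
\end{equation}
and the ghosts are $c_\mu$ and $\bar c_\mu$.

Let $\Psi$ stand for all the free fields. In four dimensions each component obeys one of two equations \cite{TW}, with $\partial^2\equiv-\partial_0^2+\nabla^2$:
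\begin{align}
&A\text{-type}\quad(\varphi,\;h_{ij}-\delta_{ij}h_{00},\;c_i,\;\bar c_i): &&(\eta^2\partial^2+2\eta\partial_0)\Psi=0\;,\label{Aeq}\\
&B\text{-type}\quad(h_{00},\;h_{0i},\;c_0,\;\bar c_0): &&(\eta^2\partial^2+2\eta\partial_0-2)\Psi=0\;.\label{Beq}
\end{align}
The Wightman function is $W=M_AW_A+M_BW_B$, where $M_A$ and $M_B$ are constant matrices on the two sets of components and
\begin{equation}
W_B=\frac{H^2}{4\pi^2}\frac{\eta\eta'}{\Delta x^2}\;,\qquad W_A=W_B-\frac{H^2}{8\pi^2}\ln(H^2\Delta x^2)+{\rm const}\;.
\end{equation}
Here $\Delta x^2\equiv\Vert\vec x-\vec x'\Vert^2-(\eta-\eta'-i0)^2$. The dilatation $x^\mu\to e^{-\tau}x^\mu$, which advances $N$ by $\tau$, changes $W$ only by a constant,
\begin{equation}
W(e^{-\tau}x;e^{-\tau}x')=W(x;x')+\frac{H^2\tau}{4\pi^2}M_A\;. \label{Wscale}
\end{equation}

The interaction is $\mathcal L_{\rm int}=\sum_{j\ge1}\kappa^j\mathcal L_j$. Each $\mathcal L_j$ is $a^4$ times a polynomial, with constant coefficients and degree at most $j+2$, in the fields and their repeated derivatives $a^{-1}\partial_\mu$. It conserves ghost number and is invariant under
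\begin{equation}
\varphi\to\varphi+{\rm const}\;,\qquad\varphi\to-\varphi\;,\qquad\text{spatial inversion}\;. \label{sym}
\end{equation}
We use nothing else about the vertices. Hence $\mathcal L_{\rm int}$ may include arbitrary finite counterterms of this form, such as the three of \cite{KW1,KW2} and a shift of the cosmological constant.

For smooth functions $f$ and $J$ of compact support, let $S(f+J)$ denote the renormalized time-ordered exponential of $i\int(f\mathcal L_{\rm int}+J\varphi)$. We need four standard properties of renormalization:
\begin{enumerate}
\item {\it Wick expansion.} $S$ is a sum over graphs of numerical distributions times normal-ordered products of the uncontracted fields. Disconnected graphs factorize.
\item {\it Causality.} If the support of $f_1$ does not meet the causal past of the support of $f_3$, then
\begin{equation}
S(f_1+f_2+f_3)=S(f_1+f_2)\,S(f_2)^{-1}S(f_2+f_3)\;. \label{causal}
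\end{equation}
This also holds with sources included in the $f_i$.
\item {\it Covariance.} $S$ is covariant under spatial translations, inversion and dilatations, and respects ghost number and (\ref{sym}).
\item {\it Spectrum condition.} The singular covectors $(p_1,\dots,p_n)$ in the wave front set of a graph obey $p_1+\dots+p_n=0$.
\end{enumerate}
A renormalization with these properties exists to all orders \cite{BF,HW}; see \cite{BFR} for gravitons and ghosts. The microlocal spectrum condition (T3 of \cite{HW}) expresses the $p_i$ as sums of covectors carried along null geodesics between the vertices. These covectors are constant in conformal coordinates, which gives property 4.

\section{The Mode Function at Late Times}

We first define the mode function and state the theorems. We then reduce the evolution to a single map, study its free part, and add the interactions. Correlators come last. All statements are meant at a fixed order in $\kappa$.

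\subsection{The Schwinger-Keldysh Formalism}

We turn the interaction on during the first e-folding with a smooth step $\theta(N)$, whose derivative is supported inside $0<N<1$. This replaces the sudden release used in \cite{KW2}. The Heisenberg field is
\begin{equation}
\varphi(x)=\varphi_f(x)\equiv S(f)^{-1}\frac{\delta S(f+J)}{i\,\delta J(x)}\Big|_{J=0}\;,
\end{equation}
where $f$ is any function that agrees with $\theta$ near the causal past of $x$. The factors $S$ and $S^{-1}$ supply the $+$ and $-$ vertices of the Schwinger-Keldysh formalism. As in \cite{KW2}, the mode function is
\begin{equation}
\Phi(x;\vec k)=\bigl\langle\Omega\bigl|[\varphi(x),\alpha^\dagger(\vec k)]\bigr|\Omega\bigr\rangle=e^{i\vec k\cdot\vec x}\sum_{\ell\ge0}\kappa^{2\ell}\Phi_\ell(\eta,k)\;, \label{Phi}
\end{equation}
with $\alpha^\dagger(\vec k)$ the free creation operator. The tree order term is $u(\eta,k)=H(2k^3)^{-1/2}(1+ik\eta)e^{-ik\eta}$. Every diagram contributes to (\ref{Phi}), including graviton tadpoles.

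An {\it operator} is a finite sum of products $:\!\Psi(x_1)\cdots\Psi(x_m)\!:$ integrated against distributions of compact support. The largest $m$ is its {\it degree}. A state, or any other linear functional $\sigma$, enters only through the kernels
\begin{equation}
w_m(x_1,\dots,x_m)=\sigma\bigl(:\!\Psi(x_1)\cdots\Psi(x_m)\!:\bigr)\;.
\end{equation}
Let $\mathcal E$ be the space of functionals whose kernels are smooth solutions of (\ref{Aeq})--(\ref{Beq}) in each argument. No positivity is required. With locally uniform convergence of every derivative of every $w_m$, it is a Fr\'echet space.

All Hadamard states belong to $\mathcal E$ \cite{HR}. So does the functional in (\ref{Phi}), whose only nonzero kernel is $w_1=ue^{i\vec k\cdot\vec x}$ in the $\varphi$ component. A perturbatively corrected state is a series in $\kappa$ with coefficients in $\mathcal E$.

We regard operators as continuous linear forms on $\mathcal E$. A family of operators $A$ is {\it bounded} if $\sigma(A)$ is bounded for each $\sigma$. By the Banach-Steinhaus theorem the bound then involves finitely many derivatives of finitely many $w_m$ on one compact set.

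For the power spectrum we average over a fraction of an e-folding,
\begin{equation}
\bar\varphi(N,\vec x)\equiv\int dN'\,\varrho(N')\,\varphi(N+N',\vec x)\;,
\end{equation}
where $\varrho$ is smooth, is supported in $(0,1)$ and has unit integral.

\begin{theorem}
For every $\sigma\in\mathcal E$ and every $\vec x$, the order $\kappa^j$ part of $\sigma(\varphi(\eta,\vec x))$ has an asymptotic expansion
\begin{equation}
{\rm const}+\sum_{d\ge2}a^{-d}Q_d(\ln a)\;,\qquad\deg Q_d\le3j/2\;.
\end{equation}
In particular (\ref{main}) holds.
\end{theorem}

\begin{theorem}
At each order in $\kappa$ the following quantities converge as $a\to\infty$, with error $O(a^{-2}\ln^pa)$ for some $p$:

(a) $\sigma\bigl(\varphi(\eta,\vec x_1)\cdots\varphi(\eta,\vec x_m)\bigr)$, for any $\sigma\in\mathcal E$ and distinct $\vec x_i$;

(b) $\int d^3x\,F(\vec x)e^{-i\vec k\cdot\vec x}\,\sigma\bigl(\bar\varphi(N,\vec x)\bar\varphi(N,\vec0)\bigr)$, uniformly in $\vec k$, for any translation invariant $\sigma\in\mathcal E$ and any bounded window $F$ of compact support.
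\end{theorem}

The window in (b) is there because even the tree order correlator grows logarithmically with distance.

\subsection{Control of the Ultraviolet}

The following lemma is where the integrations over hard loop momenta are dealt with. It is closely related to the results of \cite{HR}.

\begin{lemma}\label{UV}
Let $X$ and $X'$ be products of factors $S(f)^{\pm1}$ and of smeared Heisenberg fields, and let $\sigma\in\mathcal E$. Then:

(a) the functional $A\mapsto\sigma(XAX')$ belongs to $\mathcal E$;

(b) $\sigma(\varphi(x))$ is smooth in $x$;

(c) $\sigma(\bar\varphi(N,\vec x)\bar\varphi(N,\vec x'))$ is smooth in $\vec x$ and $\vec x'$, locally uniformly in $N$.

\noindent Each of these depends continuously on $\sigma$.
\end{lemma}

\begin{proof}
Expand in graphs and apply the rules for wave front sets of products and integrals \cite{LH}. Legs ending on a kernel $w_m$ carry no singular covector. A Wightman line between two factors carries a null covector or zero. Counted from right to left, all of these lie in the same closed half of the light cone. By property 4, the covectors internal to a factor cancel in the sum over its vertices. Integrating a vertex against a test function retains only configurations with zero net covector there.

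For (a) take $A=\,:\!\Psi(x_1)\cdots\Psi(x_m)\!:$. Summing over the vertices of $X$ shows that the covectors of the lines leaving $X$ add to zero. They lie in one half cone, so each vanishes. The same holds for $X'$. No singular covector remains at any $x_i$, so the new kernel is smooth. It solves the free equations because $W$ and the $w_m$ do.

For (b), summing over all vertices shows that the covector at $x$ vanishes. For (c), the time average retains only covectors at $x$ and $x'$ with zero time component. The lines joining the two fields then have zero total frequency, so each of them vanishes and the argument for (b) applies.

Each of these maps is continuous from $\mathcal E$ into distributions and takes smooth values. The closed graph theorem makes it continuous into smooth functions.
\end{proof}

For a function $f(N)$ of compact support define
\begin{equation}
\beta_f(A)\equiv S(f)^{-1}A\,S(f)\;,
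\end{equation}
with $f$ cut off at a large spatial radius. The cutoff drops out \cite{BF}. Changing it by $\delta f$ multiplies $S(f)$ on the left by $S(f+\delta f)S(f)^{-1}$. By (\ref{causal}) this factor involves only fields near the causal future of $\delta f$. Only a finite conformal time is available, so it commutes with $A$ once the cutoff is far enough away. The same argument with past and future exchanged applies to $\beta_f^{-1}$.

Thus $\beta_f^{\pm1}$ are automorphisms which enlarge supports by a bounded distance. By Lemma \ref{UV} they act continuously on $\mathcal E$, and so preserve bounded families of operators.

\begin{lemma}\label{deg}
The order $\kappa^j$ part of $\beta_f^{\pm1}$ raises degrees by at most $j$. The order $\kappa^j$ part of $\varphi(x)$ has degree at most $j+1$.
\end{lemma}

\begin{proof}
Components of a graph which are not attached to $A$ sum to $S^{-1}S=1$. If $v$ attached vertices have total order $j$, they bring at most $j+2v$ legs. Attaching them takes at least $v$ lines, which remove $2v$ legs. The same count applies to $\varphi(x)$.
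\end{proof}

\subsection{Evolution by One Step}

Fix a step $\tau\ge1$ and set
\begin{equation}
\chi_n(N)\equiv\theta(N-n\tau)-\theta(N-n\tau-\tau)\;,\qquad g_n\equiv\chi_0+\dots+\chi_n\;.
\end{equation}
Then $g_n=\theta$ for $N\le(n+1)\tau$. Also $\chi_n$ is supported in $N>n\tau$, and $g_{n-2}$ in $N<n\tau$. For $n\ge1$ and $J$ supported in $N\ge n\tau$, causality gives
\begin{equation}
S(g_n+J)=S(\chi_n+\chi_{n-1}+J)\,S(\chi_{n-1})^{-1}S(g_{n-1})\;.
\end{equation}
The terms of order zero and one in $J$ imply
\begin{align}
\beta_{g_n}&=\beta_{g_{n-1}}\gamma_n\;, & \gamma_n&\equiv\beta_{\chi_{n-1}}^{-1}\beta_{\chi_n+\chi_{n-1}}\;,\\
\varphi(x)&=\beta_{g_{n-1}}\psi_n(x)\;, & \psi_n(x)&\equiv\beta_{\chi_{n-1}}^{-1}\varphi_{\chi_n+\chi_{n-1}}(x)\;,
\end{align}
where the second line holds for $n\tau\le N(x)\le(n+1)\tau$.

Let $D$ be the automorphism of the free fields with $D\Psi(x)=\Psi(e^{-\tau}x)$. Covariance gives $\gamma_{n+1}=D\gamma_nD^{-1}$ and $\psi_{n+1}(e^{-\tau}x)=D\psi_n(x)$. Hence $\gamma_1\cdots\gamma_nD^n=(\gamma_1D)^n$, and $\varphi(e^{-n\tau}x)=\beta_{\chi_0}(\gamma_1D)^n\psi_1(x)$ for $\tau\le N(x)\le2\tau$. In other words,
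\begin{equation}
\psi(e^{-\tau}x)=T\psi(x)\;,\qquad T\equiv\gamma_1D\;,\qquad\psi\equiv\beta_{\chi_0}^{-1}\varphi\;, \label{transfer}
\end{equation}
whenever $N(x)\ge\tau$. All loops and counterterms now reside in the time independent map $T$ and in the operators $\psi(x)$ of the first step.

\subsection{The Free Step}

\begin{lemma}\label{ext}
The kernels of $\sigma\in\mathcal E$ extend smoothly to $\eta=0$ in every argument, and the extension depends continuously on $\sigma$.
\end{lemma}

\begin{proof}
If $w$ solves (\ref{Beq}) then $\partial^2(w/\eta)=0$. If $w$ solves (\ref{Aeq}), differentiating that equation gives $\partial^2(\partial_0w/\eta)=0$. A solution of the flat wave equation extends smoothly through $\eta=0$ and depends continuously on its Cauchy data. Multiplying by $\eta$, and in the second case integrating over $\eta$, recovers $w$. Apply this to one argument at a time.
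\end{proof}

Relation (\ref{Wscale}) and Wick's theorem give
\begin{equation}
D^n=e^{n\tau\mathcal C}\Lambda^n\;.
\end{equation}
Here $\Lambda$ just multiplies the arguments in a normal-ordered product by $e^{-\tau}$. The map $\mathcal C$ contracts one pair of legs with the constant $H^2M_A/4\pi^2$. It commutes with $\Lambda$ and lowers degrees by two. It is responsible for the familiar growth of $\langle\varphi^2\rangle$.

By Lemma \ref{ext} we may Taylor expand each $w_m$ about the point $x^\mu=0$ of future infinity. Let $P_d$ select the terms of total homogeneity $d$ in all the arguments. These terms are again solutions, because (\ref{Aeq})--(\ref{Beq}) preserve homogeneity. We use the same symbol for the transposed map on operators. Taylor's theorem gives, for any $M$,
\begin{equation}
\Lambda^n=\sum_{d<M}e^{-dn\tau}P_d+e^{-Mn\tau}\rho_{n,M}\;.
\end{equation}
The remainders $\rho_{n,M}$ preserve bounded families uniformly in $n$, since $\Lambda$ contracts toward the origin.

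The generating function $\mathcal R(z)\equiv\sum_{n\ge0}z^nD^n$ is therefore
\begin{equation}
\mathcal R(z)=\sum_{q}\frac{(\tau\mathcal C)^q}{q!}\Biggl[\sum_{d<M}P_d\sum_{n\ge0}n^q(ze^{-d\tau})^n+\sum_{n\ge0}n^q(ze^{-M\tau})^n\rho_{n,M}\Biggr]. \label{R}
\end{equation}
The sum over $q$ terminates on any operator. The last series is holomorphic for $|z|<e^{M\tau}$. The other series are rational functions, with a single pole of order $q+1$ at $z=e^{d\tau}$.

\subsection{A Selection Rule}

Call an operator {\it neutral} if:
\begin{enumerate}
\item each of its terms has an odd number of $\varphi$ legs;
\item each of its terms has an even number of ghost legs;
\item it is even under $\vec x\to-\vec x$; and
\item it is unchanged by $\varphi\to\varphi+{\rm const}$.
\end{enumerate}
The maps $\beta_f^{\pm1}$, $\Lambda$, $\mathcal C$ and $P_d$ commute with these symmetries, so they preserve neutrality.

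\begin{lemma}\label{sel}
If $A$ is neutral then $P_0A=P_1A=0$.
\end{lemma}

\begin{proof}
We must evaluate $A$ on products of homogeneous polynomial solutions, of total homogeneity zero or one. By condition 1 there is at least one $\varphi$ factor. By condition 4 the result vanishes if any $\varphi$ factor is constant.

The only remaining case has one $\varphi$ factor of homogeneity one, with all other factors constant. That factor is a combination of the $x^i$, because $\eta$ does not solve (\ref{Aeq}). It is odd under inversion. Constants do not solve (\ref{Beq}), so the other factors are components of $h_{ij}-\delta_{ij}h_{00}$, $c_i$ or $\bar c_i$. The first of these is even under inversion. The ghosts are odd, but by condition 2 there is an even number of them. The product is therefore odd, and condition 3 makes the result vanish.
\end{proof}

On neutral operators, then, $\mathcal R(z)$ has no poles at $z=1$ or $z=e^\tau$.

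\subsection{Loop Corrections}

We now prove Theorem 1. By translation invariance of the dynamics it suffices to take $\vec x=0$. For $\tau\le N\le2\tau$ consider the change over one step,
\begin{equation}
Y\equiv T\psi(N,\vec0)-\psi(N,\vec0)\;.
\end{equation}
A shift of $\varphi$ moves both terms by the same constant, so $Y$ obeys condition 4. It inherits conditions 1--3 from $\varphi$, and hence is neutral. By Lemma \ref{UV} it is bounded and continuous in $N$.

Write $T=D+\Gamma D$, where $\Gamma\equiv\gamma_1-1$ is of order $\kappa$. With $\sigma_0\equiv\sigma\circ\beta_{\chi_0}$,
\begin{equation}
\sum_{n\ge0}z^n\sigma_0(T^nY)=\sum_{r\ge0}\sigma_0\Bigl(\bigl[\mathcal R(z)\,z\Gamma D\bigr]^r\,\mathcal R(z)Y\Bigr)\;. \label{series}
\end{equation}
At order $\kappa^j$ only $r\le j$ contributes. Every factor of $\mathcal R(z)$ acts on a neutral operator. By (\ref{R}) and Lemma \ref{sel}, expression (\ref{series}) continues to a meromorphic function whose only poles are at $z=e^{d\tau}$ with $d\ge2$.

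We next bound the order of these poles. By Lemma \ref{deg}, the operator $Y$ and the factors of $\Gamma$ together supply a degree of at most $j+1$. Each $\mathcal C$ removes two legs, and at least one $\varphi$ leg must survive. The total number $q$ of factors of $\mathcal C$ is therefore at most $j/2$. There are $r+1$ factors of $\mathcal R$, so each pole has order at most
\begin{equation}
r+1+q\le\frac{3j}2+1\;.
\end{equation}

Extract the coefficient of $z^n$ with Cauchy's formula, and push the contour out to $|z|=e^{(M-1/2)\tau}$. The pole at $e^{d\tau}$ contributes $e^{-dn\tau}$ times a polynomial in $n$ of degree at most $3j/2$. By (\ref{transfer}) these coefficients are the successive differences of $\sigma(\varphi(N+n\tau,\vec0))$. Summing them, which does not raise the degrees, gives
\begin{equation}
\sigma\bigl(\varphi(N+n\tau,\vec0)\bigr)=b(N)+\sum_{d=2}^{M-1}e^{-dn\tau}\,\widetilde Q_d(n;N)+O\bigl(e^{-(M-1/2)n\tau}\bigr)
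\end{equation}
at order $\kappa^j$. The error is uniform for $\tau\le N\le2\tau$, and the coefficients are continuous in $N$.

In terms of the total number of e-foldings, this is the expansion of Theorem 1, except that its coefficients might be continuous functions with period $\tau$. But $\varphi$ does not depend on $\tau$, so we may use both $\tau=1$ and $\tau=\sqrt2$. The leading coefficients of the two expansions obey $b_1(N)-b_{\sqrt2}(N)\to0$. Hence $b_1(N+\sqrt2)-b_1(N)$ tends to zero, and being periodic it vanishes. A continuous function with periods $1$ and $\sqrt2$ is constant, and $b_{\sqrt2}$ must equal the same constant. Subtracting this term and repeating the argument shows that every coefficient is constant. This proves Theorem 1.

\subsection{Correlators}

We now prove Theorem 2, taking $\tau=1$. Theorem 1 holds for every $\sigma\in\mathcal E$, and so for $\psi$ as well as $\varphi$. By Banach-Steinhaus there is a continuous linear form $\psi_\infty$ for which the family
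\begin{equation}
e^{2N}N^{-p}\bigl[\psi(N,\vec0)-\psi_\infty\bigr]\;,\qquad N\ge1\;, \label{opbound}
\end{equation}
is bounded. Here and below $p$ and $C$ denote constants that depend on the order.

All the operators $\psi(N,\vec0)$ are supported in one compact subset $K$ of $\eta\le0$. The reason is that $D$ contracts supports toward the origin, while $\Gamma$ enlarges them by a bounded distance and occurs at most $j$ times.

Choose $L$ so large that translates of $K$ by $L/H$ or more have disjoint causal pasts on a surface of constant $\eta$ just below $K$. On two such translates $W$ is smooth. Cutting off its Cauchy data shows that it agrees there with a global smooth bisolution. By Wick's theorem, $\sigma$ of a product of operators in these separated regions is their tensor product evaluated on a smooth solution. The bound (\ref{opbound}) can therefore be applied to one factor at a time.

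Because $T$ is an automorphism, (\ref{transfer}) gives
\begin{equation}
\sigma\Bigl(\prod_i\varphi(N,\vec x_i)\Bigr)=\sigma_n\Bigl(\prod_i\psi(N-n,e^n\vec x_i)\Bigr)\;,\qquad\sigma_n\equiv\sigma_0\circ T^n\;, \label{rescale}
\end{equation}
for $N\ge n+1$. Fix $n$ so that the points $e^n\vec x_i$ are at least $L/H$ apart. Then (\ref{opbound}) proves part (a).

For part (b) we need uniformity at small $r\equiv\Vert\vec x\Vert$. Let $\mathcal G(N,\vec x)\equiv\sigma(\bar\varphi(N,\vec x)\bar\varphi(N,\vec0))$, with $\vec x$ in the support of $F$. Each seminorm of $\sigma_n$ grows at most like a power of $n$. Indeed, at order $\kappa^j$ the map $T^n$ is a sum of $O(n^j)$ products, each made of at most $j$ factors of $\Gamma$ and powers of $D$.

Let $n\ge0$ be the smallest integer with $e^nHr\ge L$. The rescaled separations $e^n\vec x$ then lie in a fixed compact set. For $N\ge n+1$, relations (\ref{opbound}) and (\ref{rescale}) give
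\begin{equation}
\bigl|\mathcal G(N,\vec x)-\mathcal G_\infty(\vec x)\bigr|\le\frac{CN^p}{(aHr)^2}\;,\qquad|\mathcal G_\infty(\vec x)|\le C\bigl(1+|\ln Hr|\bigr)^p\;. \label{far}
\end{equation}
The remaining points, those with $N<n+1$, have $aHr<e^2L$. For them use (\ref{rescale}) with $n$ replaced by $\lfloor N\rfloor-1$. The rescaled times and separations are again bounded, so Lemma \ref{UV}(c) gives $|\mathcal G(N,\vec x)|\le CN^p$.

Now integrate against the window. Because $1/r^2$ is integrable in three dimensions, the region covered by (\ref{far}) contributes an error $O(N^p/a^2)$. The remaining ball has volume $O(1/a^3)$ and contributes $O(N^p/a^3)$. Neither estimate depends on $\vec k$, which completes the proof.

\section{Discussion}

We have shown that the cancellation found by Kahya and Woodard \cite{KW2} persists at every loop order, and that it extends from the mode function to the correlators. Their analysis was limited to one loop and to an uncorrected initial state. Neither restriction is needed.

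The mechanism is contained in Lemma \ref{sel}. Frozen gravitons can produce many powers of $\ln(a)$, but they change the scalar only through its gradient, which costs a factor of $1/a$. Inversion symmetry requires a second vector to accompany the gradient, and that costs another. The logarithms therefore always multiply $1/a^2$ or a higher power.

The one loop result (\ref{GMPW}) illustrates this. In a constant spatial metric $a^2\widetilde g_{ij}$, the mode function approaches its limit through the factor $1+\widetilde g^{ij}k_ik_j/(2a^2H^2)$. The contraction $\mathcal C$ turns the term $\kappa^2h_{im}h_{mj}$ of $\widetilde g^{ij}$ into $2\delta_{ij}\kappa^2H^2\ln(a)/4\pi^2$. This one contribution already has the coefficient reported in \cite{GMPW1}.

The proof used only the free equations and the general form of the vertices, so three extensions follow:
\begin{enumerate}
\item {\it Other gauges.} Nonlinear changes of $F_\mu$, or of the definition of $h_{\mu\nu}$, merely alter the vertices. Both theorems hold as stated if these keep the form given in section 2. Changes of the quadratic gauge fixing term which have that form can be treated as extra vertices. The theorems then hold at each order in the new parameters, with a larger finite bound on the number of logarithms.
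\item {\it Scalar-driven inflation.} Add an inflaton as a further $A$-type scalar, and treat the non-constant part of its polynomial potential as a vertex. Its constant mode is even under inversion, so Lemma \ref{sel} is unchanged. The spectator $\varphi$ therefore freezes to all orders in both $\kappa$ and the potential, including inflaton loops. Applied to the inflaton itself, Theorem 1 shows that any secular growth must carry at least one vertex from the potential.
\item {\it Exchange potentials.} Consider the linear response to a smooth source of bounded comoving size, at a point outside it. By causality only a compact part of the source matters at late times. Lemma \ref{UV}(a) then puts the response in the form covered by Theorem 1. At fixed comoving distance it has no secular growth at any order. This is consistent with the large logarithm of \cite{GMPW1} being spatial.
\end{enumerate}

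Some limits should be kept in view. The theorems concern the coefficients of the loop expansion and say nothing about its convergence. They do not compute the frozen values, which can depend on the gauge, the state and the counterterms. We do not claim that $3\ell$ is the best bound on the number of logarithms, and (\ref{GMPW}) has only one. Finally, we have not proved conservation of the curvature perturbation, which rests on a different symmetry.

\end{document}
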